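\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{excont}{Example 1 (continued)}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bbE}{\mathbb{E}}

\begin{document}
\title{Byzantine Networks: The Cost of Communication With Adversary Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study communication with adversary identification in an arbitrary memoryless network, which may have relays, feedback, interference and many receivers. One node, the monitor, is trusted and shares a key with each of the others. Either all messages between honest nodes must be delivered, or the monitor must name a byzantine node. Suppose the monitor can exchange data with every honest node at some positive rate. We show that byzantine nodes are then exactly as harmful as an external jammer confined to disturbances that cannot be attributed to any one node. If at most one node is byzantine, the jammer can be eliminated too: the capacity region is the intersection of the ordinary capacity regions of finitely many memoryless networks, which are computed from the given one by linear programming and linear algebra. For Gaussian networks with generic gains we find a sharp threshold. Identification costs no rate, for every traffic pattern and every finite adversarial power, if and only if at most one quarter of the nodes may be byzantine.
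\end{abstract}

\section{Introduction}\label{sec:intro}
Wireless networks reach high rates through cooperation. Relays forward what they hear, transmitters use feedback to help one another, and interfering users keep their signals decodable. One compromised device can spoil any of these arrangements. How much rate must a network give up to ensure that a device which disrupts it gets caught?

Sangwan, Bakshi, Dey and Prabhakaran \cite{PartII} formalized this guarantee for a two-user multiple access channel (MAC) and called it {\em communication with adversary identification}. They determined when deterministic codes can achieve positive rates, gave inner and outer bounds on the capacity region, and asked about more users and about input constraints. We consider the same guarantee in a general memoryless network. Every node may transmit, listen and relay, and any node may have messages for any others. A trusted node, such as a base station, acts as the {\em monitor}. An unknown coalition of the other nodes may deviate arbitrarily. With high probability, either all messages between honest nodes must arrive, or the monitor must name a member of the coalition.

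\begin{example}[A relay line]\label{ex:line}
Node 1 has a message for the monitor. It is connected to node 2, and node 2 to the monitor, by noiseless binary links. Node 1 may send nothing useful, or node 2 may act as though it had received nothing useful. The monitor cannot tell these cases apart, so no positive rate is possible. Now let the monitor also overhear node 1 through a binary symmetric channel with crossover probability $0.49$. This is far too weak for decoding at rate one. Nevertheless, given control links of vanishing rate to the monitor, the full non-adversarial capacity can now be achieved with adversary identification (Section~\ref{sec:core}).
\end{example}

The capacity region of a general network is unknown even when all nodes are honest. A solution must therefore treat good codes as black boxes. It must also cope with nodes that abandon the code altogether, and the monitor can afford to inspect only a vanishing part of the traffic.

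Our scheme uses audits. Occasionally the monitor takes over a secret set of nodes for one short codeword and runs their programs itself. Nobody else can notice when an honest node is taken over. Hence a node whose takeover changes the failure rate is byzantine. If there is no such node, the failure rate in normal operation equals the failure rate when all nodes are taken over, and in that case the adversary can do no more than distort the channel. This replaces byzantine nodes by a jammer (Theorem~\ref{thm:main}). When only one node can be byzantine, the unattributable distortions form a semigroup, and the honest nodes can neutralize all of them by applying a worst one themselves (Theorem~\ref{thm:single}).

\paragraph*{Related works}
Byzantine users of a MAC are studied in \cite{PartII,PartI}; see \cite{survey} for a survey. Our outer bound extends the one in \cite{PartII} to nodes that also receive. Byzantine sources are studied in \cite{KosutTong,function}, wired networks in \cite{Jaggi,polytope}, and a Gaussian relay in \cite{HeYener}. In \cite{watchdog}, overheard transmissions are used to check a relay. Our results are equivalence theorems in the sense of Koetter, Effros and M\'edard \cite{KEM}. With adversaries, such theorems are known for networks of independent point-to-point links \cite{BEH,KK}. Ponniah, Hu and Kumar \cite{PHK} obtain min-max optimal performance against byzantine nodes in a wireless model with a given finite set of transmission modes. We are not aware of an earlier capacity result for byzantine nodes that applies to general memoryless networks.

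Several of our ingredients have precedents. A shrinking list of suspects is used in dispute control \cite{dispute,LiangVaidya} and in \cite{KosutTong}. Secret spot checks appear in secure computation, for instance as watchlists \cite{IPS}. Renault and Tomala \cite{RT} study deviations that several players could equally have caused, in repeated games whose mediator talks to every player at every stage. The algebraic fact behind Lemma~\ref{lem:core} is classical for compact affine semigroups \cite{CohenCollins}, and we include a proof. Carrying a little side traffic by a code of small positive rate goes back to Ahlswede \cite{Ahlswede}.

\paragraph*{Summary of contributions}
\begin{itemize}
\item For every discrete memoryless network and every family of possible coalitions, we give an outer bound in terms of networks with honest nodes and a jammer. The bound is tight whenever the monitor can exchange data with the honest nodes at a positive rate (Theorem~\ref{thm:main} in Section~\ref{sec:capacity}).
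\item For a single byzantine node, we show that this region is an intersection of ordinary capacity regions of explicit memoryless networks (Theorem~\ref{thm:single} in Section~\ref{sec:core}).
\item For generic Gaussian networks with power constraints, $k+1$ nodes and up to $t$ byzantine nodes, we show that identification is always free of cost exactly when $4t\le k+1$. No side channel is needed (Theorem~\ref{thm:gauss} in Section~\ref{sec:gauss}).
\end{itemize}

\section{System Model}\label{sec:model}
\paragraph*{Notation}
We write $[1:k]=\{1,\ldots,k\}$ and $a^+=\max\{a,0\}$, applied coordinatewise to vectors. Logarithms are to base 2. Distances between arrays are in the maximum norm unless total variation is specified.

The network has nodes $0,1,\ldots,k$, and node $0$ is the monitor. It is described by a memoryless channel $W(y|x)$ from $\cX=\cX_0\times\cdots\times\cX_k$ to $\cY=\cY_0\times\cdots\times\cY_k$. Except in Section~\ref{sec:gauss}, all alphabets are finite. There are finitely many messages, indexed by $s$, each with a source node and a set of destination nodes. A {\em demand} is a message together with one of its destinations. Its {\em ends} are the source and that destination, and it {\em fails} if that destination's estimate is wrong. The set of all demands is $\cD$.

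The possible coalitions form a family $\cA$ of subsets of $[1:k]$ with $\emptyset\in\cA$. The coalition is fixed throughout the transmission, and the nodes outside it are {\em honest}.

\begin{defn}[Adversary identifying code]
A code of length $n$ and rates $R=(R_s)$ consists of the following:
\begin{enumerate}[label=(\roman*)]
\item Independent uniform messages, where message $s$ has $\lfloor nR_s\rfloor$ bits.
\item Independent random keys, one for each node. Each node knows its own key, and the monitor knows all of them.
\item A {\em program} for each node. It computes each input from the node's keys, messages and earlier outputs, and finally estimates the messages destined for the node.
\item A verdict computed by the monitor, which names either one node of $[1:k]$ or nobody.
\end{enumerate}
\end{defn}

This extends the randomized codes of \cite{PartII}. In an {\em attack}, a coalition $Q\in\cA$ chooses its own keys in advance. It then chooses its inputs at each time as an arbitrary randomized function of everything its members saw before that time. An error occurs if the verdict names an honest node, or if it names nobody and some demand with two honest ends fails. The probability of error is maximized over all $Q\in\cA$ and all attacks.

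\begin{defn}[Capacity region]
A rate tuple is achievable if there are codes of these rates whose probability of error tends to zero as $n\to\infty$. The capacity region $\cC$ is the closure of the set of achievable tuples.
\end{defn}

For a memoryless network $V$ and $\cD'\subseteq\cD$, let $\cC_0(V,\cD')$ be the {\em ordinary} capacity region, in which all nodes are honest and only the demands in $\cD'$ must be met. Keys do not enlarge $\cC_0$, since they can be fixed at their best values.

\begin{defn}[Supervised network]\label{def:supervised}
The network is {\em supervised} if the following holds for some $r>0$. For each $i\in[1:k]$ there are codes of rate $r$ for a single message from $i$ to $0$, and for a single message from $0$ to $i$, whose probability of failure tends to zero uniformly over attacks by coalitions $Q\in\cA$ with $i\notin Q$.
\end{defn}

For instance, a network is supervised if it contains dedicated channels of any positive capacity between the monitor and each node. Section~\ref{sec:gauss} will need no such channels.

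\subsection{Networks with a jammer}
A {\em kernel} of length $n$ is a causal channel with memory,
\[
K(y^n\|x^n)=\prod_{\ell=1}^n K_\ell(y_\ell\,|\,x^\ell,y^{\ell-1}),\qquad x_\ell\in\cX,\ y_\ell\in\cY .
\]
When programs are run over a kernel, the law of the whole execution is a linear function of the array $K$.

A {\em filter} for $Q$ is a randomized device with memory placed between the network and the programs of the nodes in $Q$. At each time it receives their nominal inputs, chooses their actual inputs, reads their actual outputs, and returns nominal outputs. Together with $W$, it induces a kernel from nominal inputs to nominal outputs. Let $\cK_Q^n$ be the set of these kernels. It is a polytope, because every filter is a mixture of finitely many deterministic ones.

\begin{defn}[Inconclusive list]
A non-empty list of suspects $\cF\subseteq\cA$ is {\em inconclusive} if no node belongs to all of its members. For such a list, let
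\[
\cK_\cF^n=\bigcap_{Q\in\cF}\cK_Q^n,\qquad
\cD_\cF=\{d\in\cD:\text{ some }Q\in\cF\text{ contains neither end of }d\}.
\]
Let $\cR_\cF$ be the closure of the set of rate tuples at which honest nodes, using keys, can meet all demands in $\cD_\cF$ with vanishing probability of failure, uniformly over $K\in\cK_\cF^n$.
\end{defn}

There are no byzantine nodes in the definition of $\cR_\cF$. Everybody follows the code, and an external jammer picks the kernel.

\section{Capacity region}\label{sec:capacity}
Let $\cR=\bigcap_\cF\cR_\cF$, where $\cF$ ranges over the inconclusive lists. By {\em control links} we mean additional noiseless two-way links between the monitor and each node. Each link is seen only by its two ends and may be used between uses of the network.

\begin{thm}\label{thm:main}
For every $W$, $\cD$ and $\cA$:
\begin{enumerate}[label=(\alph*)]
\item $\cC\subseteq\cR$.
\item If the network is supervised, then $\cC=\cR$.
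\item In any network, $\cR$ is contained in the capacity region obtained when control links carrying $o(n)$ bits are provided.
\end{enumerate}
\end{thm}

The theorem expresses $\cC$ through other capacity regions. This cannot be avoided without solving the general non-adversarial network problem, which is the case $\cA=\{\emptyset\}$.

\subsection{Outer bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take a code with probability of error $\epsilon$, an inconclusive list $\cF$, and $K\in\cK_\cF^n$. Run the programs over $K$. Each $Q\in\cF$ has an attack on $W$ that produces the same joint law: it draws its keys and messages honestly and runs its programs behind a filter that induces $K$. Hence, with probability at least $1-|\cF|\epsilon$, none of the error events of the coalitions $Q\in\cF$ occurs. In that case nobody is named, since each node lies outside some $Q\in\cF$. Consequently every demand in $\cD_\cF$ is met.
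\end{proof}

\subsection{Inner bound}
The next lemma converts codes for the jammed networks into an adversary identifying code.

\begin{lemma}[Auditing lemma]\label{lem:audit}
Let $0<\epsilon<1$ and $L\ge1/\epsilon$. Suppose that for each inconclusive $\cF$ there is a code of length $L$ and rates $R$ which meets all demands in $\cD_\cF$ with probability at least $1-\epsilon$ over every kernel in $\cK_\cF^L$. Then there is an integer $N_0$ such that, for every $B\ge2$, some adversary identifying code with control links has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It uses the network $n_0=N_0BL$ times, carries $N_0B\lfloor LR_s\rfloor$ bits of message $s$, and has probability of error at most $\epsilon$.
\item Its control traffic follows a fixed schedule. There are short messages of $O(\log B)$ bits, whose number does not depend on $B$, and $2k$ long messages of at most $\kappa\epsilon n_0$ bits, where $\kappa=\sum_s(2+12R_s)$.
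\end{enumerate}
\end{lemma}

The lemma is proved in Appendix~\ref{app:audit}, and Theorem~\ref{thm:main}(b),(c) is deduced from it in Appendix~\ref{app:main}. Informally, the monitor keeps a list $\cF$ of the coalitions that are still plausible, and the nodes run many copies of the code for $\cF$. In an audit, a secret set $T$ of nodes hand their inputs and outputs in one copy over to the monitor, which runs their programs for them.

Let $p_d(T)$ be the probability that demand $d$ fails in that copy. If $i$ is honest, then $p_d(T\cup\{i\})=p_d(T)$. So, unless somebody is exposed, a demand with honest ends has $p_d(\emptyset)\approx p_d([1:k])$. When all nodes are audited, the adversary is just a filter, and the monitor estimates its kernel using random inputs. Either some suspect could not have produced this kernel and is struck off the list, or the kernel is close to $\cK_\cF^L$ and $p_d([1:k])$ is small. The list can shrink at most $|\cA|$ times.

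\section{Connections to non-adversarial capacity regions}\label{sec:core}
We first reduce the sets $\cK^n_\cF$ to a single letter.

\begin{lemma}\label{lem:step}
Let $K\in\cK_\cF^n$, and let $(x^{\ell-1},y^{\ell-1})$ be a history of positive probability. Then the channel $x_\ell\mapsto K_\ell(\cdot|x^\ell,y^{\ell-1})$ belongs to $\cK_\cF^1$.
\end{lemma}
\begin{proof}
Fix $Q\in\cF$ and a filter for $Q$ that induces $K$. Given the history, the filter's memory has a law that does not depend on $x_\ell$. Given the memory, step $\ell$ is a one-step filter applied to a fresh use of $W$. The channel is therefore a mixture of members of $\cK_Q^1$, and so lies in $\cK_Q^1$.
\end{proof}

\begin{defn}[Core]
A network $V^*\in\cK_\cF^1$ is a {\em core} for $\cF$ if there are one-step filters, one for each individual node, which together transform every $V\in\cK_\cF^1$ into $V^*$.
\end{defn}

\begin{lemma}\label{lem:usecore}
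If $V^*$ is a core for $\cF$, then $\cR_\cF=\cC_0(V^*,\cD_\cF)$.
\end{lemma}
\begin{proof}
The memoryless extension of $V^*$ lies in $\cK_\cF^n$, which gives one inclusion. For the other, let every node apply its filter at every step with fresh randomness. By Lemma~\ref{lem:step}, the programs then see the channel $V^*$ at every step, whatever the past. Any code for $V^*$ therefore works unchanged.
\end{proof}

\begin{lemma}\label{lem:core}
Let $J\subseteq[1:k]$ with $|J|\ge2$. The list $\cF=\{\{j\}:j\in J\}$ has a core, which we denote by $W^J$.
\end{lemma}
\begin{proof}
A one-step filter for a single node maps the nominal input $a$ to $a'$ with probability $q(a'|a)$. It maps the actual output $b'$ to $b$ with probability $q'(b|a,a',b')$. Identify it with the matrix
\[
\Phi[(a,b),(a',b')]=q(a'|a)\,q'(b|a,a',b'),
\]
which acts linearly on that node's coordinates of the array $W$. These are exactly the non-negative matrices for which $\sum_b\Phi[(a,b),(a',b')]$ does not depend on $b'$ and sums to one over $a'$. Nesting two filters multiplies their matrices, and filters at different nodes commute.

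Fix $i\in J$. Let $\cS$ be the set of filters $\Phi$ at node $i$ such that, for each $j\in J\setminus\{i\}$, some filter $\Psi$ at node $j$ has $\Phi W=\Psi W$. Then $\cK_\cF^1=\{\Phi W:\Phi\in\cS\}$, and $\cS$ is a polytope containing the identity. It is closed under products: if $\Phi W=\Psi W$ and $\Phi'W=\Psi'W$, then
\[
\Phi\Phi'W=\Phi\Psi'W=\Psi'\Phi W=\Psi'\Psi W.
\]
In particular, every member of $\cS$ has bounded powers.

Let $A$ lie in the relative interior of $\cS$, and let $\Pi\in\cS$ be a limit point of $\frac1m\sum_{l=1}^mA^l$. Then $A\Pi=\Pi A=\Pi$, and hence $\Pi^2=\Pi$. We claim that
\begin{equation}\label{eq:absorb}
\Pi\Phi\Pi=\Pi\qquad\text{for all }\Phi\in\cS.
\end{equation}
For small $\lambda>0$, both matrices $A\pm\lambda(\Phi-A)$ lie in $\cS$. Multiplying by $\Pi$ on both sides gives $\Pi\pm D\in\cS$, where $D=\lambda(\Pi\Phi\Pi-\Pi)$ satisfies $\Pi D=D\Pi=D$.

Suppose $Dv=\mu v$ with $v\ne0$ and a complex $\mu\ne0$. Then $\Pi v=v$, so $1+\mu$ and $1-\mu$ are eigenvalues of matrices with bounded powers. This is impossible, since $|1+\mu|^2+|1-\mu|^2>2$. Thus $D$ is nilpotent, and
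\[
(\Pi+D)^m=\Pi+\sum_{l\ge1}\binom ml D^l
\]
is a polynomial in $m$. It is bounded on the positive integers, hence constant. The right side equals $\Pi$ at $m=0$ and $\Pi+D$ at $m=1$, so $D=0$. This proves \eqref{eq:absorb}.

Put $W^J=\Pi W$. Choose $j\in J\setminus\{i\}$ and a filter $\Pi'$ at node $j$ with $\Pi'W=\Pi W$. For every $\Phi\in\cS$,
\[
\Pi\Pi'(\Phi W)=\Pi\Phi\Pi'W=\Pi\Phi\Pi W=W^J .
\]
So $\Pi$ at node $i$, $\Pi'$ at node $j$ and the identity elsewhere are the required filters.
\end{proof}

The construction is explicit. The set $\cS$ is a projection of a polytope given by linear constraints, so $A$ can be found by linear programming. The matrix $\Pi$ is the projection onto the null space of $A-I$ along its range.

\begin{thm}\label{thm:single}
Suppose at most one node is byzantine, that is, $\cA=\{\emptyset,\{1\},\ldots,\{k\}\}$. Let $\cD_J$ consist of the demands whose set of ends is not $J$. Then
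\[
\cR=\cC_0(W,\cD)\ \cap\bigcap_{J\subseteq[1:k],\ |J|\in\{2,3\}}\cC_0(W^J,\cD_J).
\]
For a supervised network, this is the capacity region with adversary identification.
\end{thm}
\begin{proof}
A list containing $\emptyset$ permits only the memoryless kernel $W$ and has $\cD_\cF=\cD$, so it contributes $\cC_0(W,\cD)$. Every other inconclusive list consists of the singletons of a set $J$ with $|J|\ge2$, and has $\cD_\cF=\cD_J$. By Lemmas~\ref{lem:usecore} and~\ref{lem:core}, it contributes $\cC_0(W^J,\cD_J)$. A set with $|J|>3$ is redundant, because any three of its members give the same demands and at least as many kernels. The last statement is Theorem~\ref{thm:main}(b).
\end{proof}

\begin{remark}
For a two-user MAC and $\cF=\{\{1\},\{2\}\}$, the set $\cK_\cF^1$ is the arbitrarily varying MAC in the outer bounds of \cite{PartII}. Lemma~\ref{lem:core} shows that its randomized coding capacity region is the ordinary capacity region of one MAC. A one-way MAC is not supervised, so parts (a) and (c) of Theorem~\ref{thm:main} are the ones that apply to it.
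\end{remark}

\begin{excont}
With the overhearing channel present, let $V$ be a network that each of nodes 1 and 2 can induce. Node 2 cannot alter what the monitor overhears from node 1. The law of that symbol determines the law of node 1's actual input, so node 1's filter must leave its input unchanged. Node 1 has no output, and thus $V=W$. Hence $W^{\{1,2\}}=W$ and $\cR=\cC_0(W,\cD)$. Theorem~\ref{thm:main}(c) gives the claim in the introduction.
\end{excont}

\begin{example}[Binary adder MAC with feedback]
Let $Y_0=Y_1=Y_2=X_1+X_2$ with binary inputs. Suppose filters at nodes 1 and 2 induce the same network, and let $X_1'$ and $X_2'$ be their actual inputs. At the nominal input $(0,1)$, the variables $X_1'+1$ and $X_2'$ have the same law, which forces $X_1'=0$ and $X_2'=1$. The input $(1,0)$ is symmetric. So neither filter changes inputs. Moreover, the first filter leaves $Y_2=Y_0$ and the second leaves $Y_1=Y_0$. The core is therefore $W$. With control links of vanishing rate, the whole feedback capacity region is achievable, including the cooperative rates of Cover and Leung \cite{CoverLeung}. A byzantine user must help the other user or be caught.
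\end{example}

\begin{example}[Independent links, arbitrary coalitions]
Suppose $W$ consists of independent point-to-point channels. Call a link {\em disputed} if every $Q\in\cF$ contains one of its ends. Each $Q\in\cF$ can make all disputed links behave as if a fixed letter were sent: it sends that letter if it holds the tail, and resamples the output if it holds the head. In any $V\in\cK_\cF^1$, the output of an undisputed link has its correct law and is independent of all other outputs, since some $Q\in\cF$ avoids both ends. Resampling at the heads of the disputed links thus shows that the network with those links deleted is a core. This recovers the rule used in dispute control \cite{dispute,LiangVaidya}. In a general network, $W^{\{i,j\}}$ plays the role of the network with the links between $i$ and $j$ deleted.
\end{example}

\section{Gaussian networks}\label{sec:gauss}
Now let $Y=HX+N$, where $H=(h_{ji})$ is a real $(k+1)\times(k+1)$ matrix and $N$ has independent standard normal coordinates. The program of node $i$ must use energy at most $nP_i$ in every execution, where $P_i>0$. A byzantine node may use energy up to $n\Lambda$. Call $H$ {\em generic} if all its square submatrices are non-singular, which holds for almost every $H$. Codes have keys but no control links.

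\begin{thm}\label{thm:gauss}
Let $H$ be generic, let $k\ge2$, and let $\cA$ consist of all subsets of $[1:k]$ of size at most $t$.
\begin{enumerate}[label=(\alph*)]
\item If $4t\le k+1$, then $\cC$ equals the ordinary capacity region, for every set of demands, all powers $P_i$ and every finite $\Lambda$.
\item If $4t>k+1$, there is a single demand whose ordinary capacity is positive but whose capacity with adversary identification tends to zero as $\Lambda\to\infty$.
\end{enumerate}
\end{thm}

Part (a) is proved in Appendix~\ref{app:gauss}. The idea is that the nodes outside any two suspect coalitions are numerous enough to separate the signals of all the suspects.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(b)]
Let $m$ be the least integer with $2m>k+1$. Then $2\le m\le\min\{2t,k\}$. Choose disjoint non-empty $Q,Q'\in\cA$ with $|Q|+|Q'|=m$. Fewer than $m$ nodes lie outside $Q\cup Q'$. Hence there are vectors $u$ and $u'$, supported on $Q$ and $Q'$ and not both zero, such that $Hu$ and $Hu'$ agree outside $Q\cup Q'$. Let $w$ be the vector that equals $Hu$ outside $Q$ and $Hu'$ outside $Q'$. Since $|Q|,|Q'|\le m-1\le(k+1)/2$, genericity gives $w\neq0$.

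Let $\xi_1,\ldots,\xi_n$ be independent centered normal variables of variance $\rho^2=\Lambda/(8\max\{\|u\|_2^2,\|u'\|_2^2\})$. Coalition $Q$ runs its programs honestly, adds $\xi_\ell u$ to its inputs, and adds $\xi_\ell(w-Hu)$ to its own outputs. If $\Lambda\ge4\max_iP_i$, this respects the energy limit with probability tending to one; the coalition falls silent if it would exceed the limit. Coalition $Q'$ can do the same using $u'$. Both attacks present the programs with the network
\[
Y=HX+N+\xi w .
\]

Choose $j$ with $w_j\ne0$. Take a message from $0$ to $j$ if $j\ne0$, and from $1$ to $0$ if $j=0$. One of $Q$ and $Q'$ contains neither end. As in the proof of Theorem~\ref{thm:main}(a), a good adversary identifying code must deliver this message over the displayed network. The cut-set bound around node $j$ gives
\[
R\le\frac12\log\Big(1+\frac{(\sum_i|h_{ji}|\sqrt{P_i})^2}{1+\rho^2w_j^2}\Big),
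\]
which tends to zero as $\Lambda\to\infty$. The ordinary capacity is positive because every gain is non-zero.
\end{proof}

\section{Summary and discussions}
In a supervised network, communication with adversary identification is equivalent to communication among honest nodes under unattributable disturbances. With one byzantine node, it is equivalent to ordinary communication over the network and its cores. In generic Gaussian networks it costs nothing as long as at most a quarter of the nodes are byzantine.

Our results assume a trusted monitor that shares keys with the nodes, and we have not addressed when these can be dispensed with. For an unsupervised discrete network without control links, we prove only the outer bound. Lemma~\ref{lem:core} uses the fact that filters at different nodes commute. It does not cover larger coalitions, for which Theorem~\ref{thm:main} still leaves a jammer in general. We have also not determined the Gaussian capacity region above the threshold for finite $\Lambda$.

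\appendices
\section{Proof of Lemma~\ref{lem:audit}}\label{app:audit}
Call the given codes {\em inner codes}. There is an $\eta$ with $0<\eta\le\epsilon/(2k+2)$ that has the following property for every inconclusive $\cF$.
\begin{enumerate}
\item[(P)] Over any kernel that is within $2\eta$ of $\cK_Q^L$ for all $Q\in\cF$, the inner code for $\cF$ fails each demand in $\cD_\cF$ with probability at most $2\epsilon$.
\end{enumerate}
Otherwise, by compactness, counterexamples with $\eta\to0$ would have a limit point in $\cK_\cF^L$ with failure probability at least $2\epsilon$.

The transmission has $E=\lceil|\cA|/\epsilon\rceil$ {\em epochs} of $F$ {\em frames} each, where $F$ is chosen below. Put $N_0=EF$. Message $s$ is split into $N_0B$ {\em pieces} of $\lfloor LR_s\rfloor$ bits.

{\em Encoding.}
The monitor holds an inconclusive list $\cF$, initially $\cA$, and announces it before each epoch. A frame consists of $B$ copies of the inner code for $\cF$, each with new pieces and fresh keys. The copies are interleaved, so that step $\ell$ of all copies precedes step $\ell+1$ of any copy.

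Before each frame, the monitor secretly draws a uniform position $\beta\in[1:B]$ and an independent label $\tau$. The label is a subset of $[1:k]$ or the symbol $*$. It equals $\emptyset$ with probability $1-\epsilon$ and is otherwise uniform over the remaining labels. The {\em audited} nodes are those in $\tau$, or all of $[1:k]$ if $\tau=*$.

An audited node is told $\beta$, but not $\tau$. In copy $\beta$ it receives its input letter from the monitor before each step and reports its output letter after that step. In all other copies it runs its own program. Nodes that are not audited exchange blanks with the monitor. The monitor produces the letters as follows.
\begin{itemize}
\item If $\tau\neq*$, it runs the program of each audited node itself, on dummy uniform pieces and a fresh key that it draws privately. Its own program in copy $\beta$ uses these keys in place of the audited nodes' keys.
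\item If $\tau=*$, it draws all input letters of copy $\beta$, including its own, independently and uniformly.
\end{itemize}
All of this needs only short messages, and their number does not depend on $B$.

{\em Updating the list.}
Suppose both ends of a demand $d$ lie in $T\cup\{0\}$. In a frame with $\tau=T$, the monitor sees whether copy $\beta$ fails $d$. At the end of an epoch it computes, for all such $d$ and $T$,
\begin{align*}
\hat p_d(T)&=\frac{\#\{\text{frames with }\tau=T\text{ in which copy }\beta\text{ fails }d\}}{F\Pr(\tau=T)},\\
\hat K(y^L\|x^L)&=\frac{|\cX|^L\,\#\{\text{frames with }\tau=*,\text{ input letters }x^L\text{ and reports }y^L\}}{F\Pr(\tau=*)} .
\end{align*}
The reports here include the monitor's own outputs. It then applies two tests.
\begin{enumerate}[label=(T\arabic*)]
\item If $|\hat p_d(T\cup\{i\})-\hat p_d(T)|>2\eta$ for some such $d$ and $T$ and some $i\in[1:k]\setminus T$, it strikes from $\cF$ every coalition that does not contain $i$.
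\item It strikes every $Q$ for which $\hat K$ is farther than $\eta$ from $\cK_Q^L$.
\end{enumerate}
If the remaining coalitions have a common node, the monitor names that node and the rest of the transmission is irrelevant. If no coalition remains, it gives an arbitrary verdict.

{\em Decoding.}
Let $N=N_0B$. For each message $s$, color the strings of $N$ pieces so that distinct strings differing in at most $12\epsilon N$ pieces get different colors. A greedy coloring uses at most $2^{N}2^{12\epsilon NLR_s}$ colors. Since $N\le\epsilon n_0$, a color takes at most $(2+12R_s)\epsilon n_0$ bits. After the last epoch, the sources send the colors of their messages to the monitor, which forwards them to the destinations. These are the long messages. A destination outputs the string of the given color that is nearest to its estimates. It is correct if at most a fraction $6\epsilon$ of its estimated pieces are wrong.

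{\em Analysis of one frame.}
Fix the true coalition $Q$ and its attack. Condition on the keys of $Q$ and on everything that happened before the frame. The honest pieces and keys of the frame, and the pair $(\tau,\beta)$, are still fresh. Let $p_d(T)$ be the conditional probability that copy $\beta$ fails $d$ given $\tau=T$. It is defined whenever each end of $d$ is honest or lies in $T$. At an audited end we use the monitor's dummy piece or the monitor's estimate. Three facts hold.

First,
\begin{equation}\label{eq:invisible}
p_d(T\cup\{i\})=p_d(T)\qquad\text{for }i\in[1:k]\setminus(Q\cup T).
\end{equation}
Under both labels, the program of node $i$ in copy $\beta$ runs on uniform pieces, a fresh key and the true outputs of node $i$. The only difference is where it runs, and $Q$ does not see the control link of node $i$.

Second, when all nodes are audited, the behavior of $Q$ in copy $\beta$ is a filter. At each step it receives nominal inputs, chooses actual inputs, reads actual outputs and returns reports. The other $B-1$ copies use independent pieces, keys and noise, and interact with copy $\beta$ only through $Q$. They can therefore be regarded, along with $\beta$, as internal to the filter. The filter is the same for $\tau=[1:k]$ and $\tau=*$, because these labels differ only in how the nominal inputs are produced. Let $K\in\cK_Q^L$ be its kernel. Then
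\begin{equation}\label{eq:filter}
p_d([1:k])=\Pr(\text{the inner code fails }d\text{ over }K),
\end{equation}
and under $\tau=*$ the pair $(x^L,y^L)$ has probability $|\cX|^{-L}K(y^L\|x^L)$.

Third, let $d$ have honest ends. When $\tau=\emptyset$, the position $\beta$ is never used, so $p_d(\emptyset)$ is the expected fraction of copies that fail $d$ under this label. The expected fraction of wrong pieces for $d$ in the frame is thus at most $p_d(\emptyset)+\epsilon$.

{\em Analysis of the epochs.}
Let $\bar p_d(T)$ and $\bar K$ be the averages of these conditional quantities over the frames of an epoch. By linearity they satisfy \eqref{eq:invisible} and \eqref{eq:filter}, and by convexity $\bar K\in\cK_Q^L$. Consider the event that in every epoch
\begin{equation}\label{eq:good}
|\hat p_d(T)-\bar p_d(T)|\le\eta\ \text{ for all computed }\hat p_d(T),\qquad \|\hat K-\bar K\|\le\eta,
\end{equation}
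and each demand with honest ends has a fraction of wrong pieces at most $\bar p_d(\emptyset)+2\epsilon$. Each deviation involved is an average of $F$ bounded martingale differences. Neither the bounds nor the number of deviations depends on $F$, $B$ or the attack. By Azuma's inequality we can choose $F$, independently of $B$, so that the event has probability at least $1-\epsilon$. We show that no error occurs on this event.

By \eqref{eq:invisible} and \eqref{eq:good}, test (T1) never fires for an honest $i$. Since $\bar K\in\cK_Q^L$, test (T2) never strikes $Q$. So $Q$ stays on the list, and any node that is named belongs to $Q$.

Suppose nobody is named, and consider an epoch in which nothing is struck. Test (T1) did not fire for any $i$, because some member of $\cF$ omits $i$. Also, $\bar K$ is within $2\eta$ of $\cK_{Q'}^L$ for all $Q'\in\cF$. Let $d$ have honest ends. Then $d\in\cD_\cF$ because $Q\in\cF$, so (P) and \eqref{eq:filter} give $\bar p_d([1:k])\le2\epsilon$.

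Let $T_0$ be the set of ends of $d$ other than $0$. We use \eqref{eq:invisible} to pass from $\emptyset$ to $T_0$, and then (T1) to add the remaining nodes one at a time:
\[
\bar p_d(\emptyset)=\bar p_d(T_0)\le\hat p_d(T_0)+\eta\le\hat p_d([1:k])+(2k+1)\eta\le2\epsilon+(2k+2)\eta\le3\epsilon .
\]
Thus at most a fraction $5\epsilon$ of the pieces for $d$ are wrong in this epoch. Something is struck in at most $|\cA|\le\epsilon E$ epochs. Overall, at most a fraction $6\epsilon$ of the pieces are wrong, and the destination decodes correctly. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main}(b),(c)}\label{app:main}
Let $R\in\cR$ and $\delta>0$. The tuple $(R-\delta)^+$ is achievable in each of the finitely many jammed networks, since a rate can be lowered by filling part of a message with random bits. So, for every $\epsilon$, the hypothesis of Lemma~\ref{lem:audit} holds at these rates for some large $L$. Given a large $n$, take the largest $B$ for which the resulting code fits into $n$ uses, and leave the remaining uses idle. For small $\epsilon$ this gives rates at least $(R-2\delta)^+$, probability of error at most $\epsilon$, and $O(\epsilon n)+O(\log n)$ control bits. Letting $\epsilon\to0$ slowly with $n$, and then $\delta\to0$, proves (c).

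For (b), we send the control messages over the network itself, one at a time. Pad each message to at least $\sqrt{n_0}$ bits, and encrypt it with a fresh one-time pad from the key of the node concerned. Send the result with the code of Definition~\ref{def:supervised}, using fresh keys. This takes at most $2k\kappa\epsilon n_0/r+O(\sqrt{n_0})$ further uses of the network. The ciphertexts of honest nodes are uniform and independent of the past, and their number does not depend on $B$. Hence all of them are received correctly with probability $1-o(1)$ as $B\to\infty$. At the cost of this $o(1)$, we may assume that they are always received correctly.

Under that assumption, any attack can be reproduced in the model with control links. The adversary simulates each control transmission internally, including the channel and the parts played by honest nodes. There are three cases.
\begin{itemize}
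\item For a message to or from an honest node, it uses a uniform ciphertext.
\item For a message to a byzantine node, it encrypts the message that node receives on its control link.
\item For a message from a byzantine node, it sends on the control link whatever the simulated monitor decrypts.
\end{itemize}
The probability of error is therefore at most $\epsilon+o(1)$. The relative overhead is $O(\epsilon)+o(1)$, and the limiting argument above gives $\cR\subseteq\cC$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:gauss}(a)}\label{app:gauss}
Taking $Q=\emptyset$ shows that $\cC$ lies in the ordinary region. For the other inclusion, fix an ordinarily achievable $R$ and a small $\epsilon>0$. Take a code of rates $R$ and length $L\ge1/\epsilon$ whose probability of failure is at most $\epsilon/2$. Its inputs are bounded by $a=\sqrt{L\max_iP_i}$.

{\em Step 1: a finite interface.}
Let $\Delta>0$. Each honest node rounds its inputs toward zero to multiples of $\Delta$. From its output $Y_j$ it forms $\hat Y_j=\Delta\lfloor Y_j/\Delta\rfloor$. It sets $\bar Y_j=\hat Y_j$ if $|\hat Y_j|\le1/\Delta$, and $\bar Y_j=0$ otherwise. It feeds the original program a uniform point of $[\bar Y_j,\bar Y_j+\Delta]$. Normal densities of unit variance with bounded means are equicontinuous and have uniformly small tails. So, without an adversary, these changes alter the law of one step by at most $\gamma(\Delta)$ in total variation, where $\gamma(\Delta)\to0$ as $\Delta\to0$.

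An audited node reports the unclipped value $\hat Y_j$. From the reports the monitor computes the $\bar Y_j$ and some check bits, defined as follows. Let $Q,Q'\in\cA$ and $i\in Q\setminus Q'$. At least $k+1-2t\ge2t$ nodes lie outside $Q\cup Q'$. By genericity there is a vector $v$, supported outside $Q\cup Q'$, with
\[
(v^{\mathsf T}H)_i=1,\qquad (v^{\mathsf T}H)_l=0\quad\text{for }l\in(Q\cup Q')\setminus\{i\}.
\]
When all nodes are audited and the nominal input is $x$, the check bit of the triple $(Q,Q',i)$ is drawn to be $1$ with probability $e^{-(v^{\mathsf T}(\hat Y-Hx))^2}$.

We regard the check bits as part of the monitor's output, which the inner code ignores. Kernels now map the rounded inputs to $\bar Y$ and the check bits, so their alphabets are finite. Let $\cK_Q^L$ be the closure of the set of kernels induced by filters for $Q$ that may send and read arbitrary real numbers. This set is compact and convex. Lemma~\ref{lem:step} still holds, because conditional laws at a history of positive probability are continuous in the kernel.

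{\em Step 2: unattributable disturbances are small.}
Let $\cF$ be inconclusive, let $V\in\cK_\cF^1$, and fix a nominal input $x$. In this step, implied constants depend only on $H$. For each $Q\in\cF$, choose a one-step filter whose kernel is within $\Delta$ of $V$ in total variation. Let $x+u^Q$ be the actual input under this filter. The random vector $u^Q$ is supported on $Q$ and is independent of the current noise.

Take $i\in Q$, and choose $Q'\in\cF$ with $i\notin Q'$. The vector $v$ of this triple involves only nodes that are honest under both coalitions. The quantity $v^{\mathsf T}(Y-Hx)$ equals $u_i^Q+v^{\mathsf T}N$ under $Q$, and $v^{\mathsf T}N$ under $Q'$. With $c=1/(1+2\|v\|_2^2)$, we have
\[
\bbE\, e^{-(z+v^{\mathsf T}N)^2}=\sqrt c\,e^{-cz^2}\qquad\text{for all real }z.
\]
Rounding $Y$ to $\hat Y$ changes the probability of the check bit by $O(\Delta)$, and the two filters give this bit the same law up to $2\Delta$. Hence $\bbE[1-e^{-c(u_i^Q)^2}]=O(\Delta)$. Since $1-e^{-cz^2}\ge(1-e^{-c})\min\{1,z^2\}$, the Cauchy--Schwarz inequality gives
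\begin{equation}\label{eq:small}
\bbE\min\{1,|u_i^Q|\}=O(\sqrt\Delta)\qquad\text{for all }Q\in\cF,\ i\in Q.
\end{equation}

Let $\nu_j$ be the law of $\bar Y_j$ at input $x$ without an adversary. For any node $j$, choose $Q\in\cF$ with $j\notin Q$. Given $u^Q$, the output $\bar Y_j$ is independent of all the other reports, since no other node sees $N_j$. Shifting a standard normal law by $z$ moves it by at most $\min\{1,|z|\}$ in total variation. By \eqref{eq:small}, the law of $\bar Y$ under $V$ is therefore within $O(\sqrt\Delta)$ of the product of $\nu_j$ and the law of the remaining coordinates. Applying this for $j=0,\ldots,k$ in turn, each time to the marginal of the coordinates not yet treated, shows that it is within $O(\sqrt\Delta)$ of $\nu_0\times\cdots\times\nu_k$.

By Lemma~\ref{lem:step} and a step-by-step coupling, the modified code fails with probability at most $\epsilon/2+L(\gamma(\Delta)+O(\sqrt\Delta))$ over every kernel in $\cK_\cF^L$. Fix $\Delta$ so that this is at most $\epsilon$.

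{\em Step 3: auditing.}
Use this inner code for every $\cF$ in Appendix~\ref{app:audit}. That proof needs only that kernels have finite alphabets and that $\cK_Q^L$ is a compact convex set containing every kernel $Q$ can induce. It therefore applies here. The reports $\hat Y_j$ fit into short messages, because all inputs are $O(\sqrt{n_0})$ and so all outputs are at most $n_0$ in magnitude with probability $1-o(1)$. Here and below we use that the final length is at most $2n_0$, which is verified in Step 4. Letters dictated by the monitor add at most $N_0La^2$ to a node's energy. A number of silent uses that does not depend on $B$ compensates for this.

{\em Step 4: removing the control links.}
We use secret random signaling, as for the Gaussian arbitrarily varying channel \cite{HughesNarayan}. Consider a control message of $b$ bits from node $i$ to node $j$, one of which is the monitor. Pad it so that $b\ge\log n_0$. Their shared key supplies $2^b$ fresh independent uniform vectors in $\{\pm1\}^m$. Node $i$ sends $\sqrt{P_i}$ times the vector $\sigma$ indexed by the message, while the other honest nodes are silent. Up to a known sign, node $j$ receives $y=g\sigma+z$, where $g=|h_{ji}|\sqrt{P_i}>0$ and $z$ is interference plus noise. It selects the vector having the largest inner product with $y$.

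Suppose both ends are honest and $m\le n_0$. By the energy limits there is a constant $C$, depending only on $H$, the $P_i$ and $\Lambda$, such that $\bbE\|z\|_2^2\le Cn_0$ and $\Pr(\|y\|_2^2>Cn_0)=o(1)$. Each $\sigma_\ell$ is independent of $z_\ell$ and of the past, so $\bbE\langle\sigma,z\rangle^2=\bbE\|z\|_2^2\le Cn_0$. By Chebyshev's inequality, $\langle\sigma,y\rangle>gm/2$ except with probability $O(n_0/m^2)$.

Every other vector $\sigma'$ is independent of $y$. When $\|y\|_2^2\le Cn_0$, Hoeffding's inequality gives\[
\Pr(\langle\sigma',y\rangle\ge gm/2\mid y)\le e^{-g^2m^2/(8Cn_0)} .
\]
By a union bound, $m=\lceil C'\sqrt{n_0b}\,\rceil$ makes the probability of a wrong decision $o(1)$, for a constant $C'$ that does not depend on $\epsilon$.

The short messages thus take $O(\sqrt{n_0\log n_0})$ uses in total, and the $2k$ long messages take $O(\sqrt\epsilon\,n_0)$ uses. For small $\epsilon$ and large $B$, the total length is indeed at most $2n_0$. The honest power constraints hold. On a link between honest nodes, the transmitted vector is uniform and independent of the message, so the simulation argument of Appendix~\ref{app:main} applies.

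We obtain codes with probability of error at most $\epsilon+o(1)$ and rates $R-O(\sqrt\epsilon)-o(1)$. Letting $B\to\infty$ and then $\epsilon\to0$, as in Appendix~\ref{app:main}, shows that $R\in\cC$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{PartII} N.~Sangwan, M.~Bakshi, B.~K. Dey, and V.~M. Prabhakaran, ``Byzantine multiple access channels --- Part II: Communication with adversary identification,'' arXiv:2309.11174.
\bibitem{PartI} N.~Sangwan, M.~Bakshi, B.~K. Dey, and V.~M. Prabhakaran, ``Byzantine multiple access channels --- Part I: Reliable communication,'' arXiv:2211.12769.
\bibitem{survey} M.~Cai, C.~Deppe, and N.~Sangwan, ``Communication with adversarial users: Byzantine models in multi-user information theory,'' arXiv:2611.01678.
\bibitem{KosutTong} O.~Kosut and L.~Tong, ``Distributed source coding in the presence of Byzantine sensors,'' {\em IEEE Trans. Inf. Theory}, 2008.
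\bibitem{function} H.~K.~P. Anilkumar, N.~Sangwan, V.~Narayanan, and V.~M. Prabhakaran, ``Byzantine distributed function computation,'' arXiv:2503.01522.
\bibitem{Jaggi} S.~Jaggi, M.~Langberg, S.~Katti, T.~Ho, D.~Katabi, M.~M\'edard, and M.~Effros, ``Resilient network coding in the presence of Byzantine adversaries,'' {\em IEEE Trans. Inf. Theory}, 2008.
\bibitem{polytope} O.~Kosut, L.~Tong, and D.~N.~C. Tse, ``Polytope codes against adversaries in networks,'' {\em IEEE Trans. Inf. Theory}, 2014.
\bibitem{HeYener} X.~He and A.~Yener, ``Strong secrecy and reliable Byzantine detection in the presence of an untrusted relay,'' {\em IEEE Trans. Inf. Theory}, 2013.
\bibitem{watchdog} M.~Kim, M.~M\'edard, and J.~Barros, ``Algebraic watchdog: Mitigating misbehavior in wireless network coding,'' {\em IEEE J. Sel. Areas Commun.}, 2011.
\bibitem{KEM} R.~Koetter, M.~Effros, and M.~M\'edard, ``A theory of network equivalence --- Part I: Point-to-point channels,'' {\em IEEE Trans. Inf. Theory}, 2011.
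\bibitem{BEH} M.~Bakshi, M.~Effros, and T.~Ho, ``On equivalence for networks of noisy channels under Byzantine attacks,'' in {\em Proc. IEEE ISIT}, 2011.
\bibitem{KK} O.~Kosut and J.~Kliewer, ``Equivalence for networks with adversarial state,'' {\em IEEE Trans. Inf. Theory}, 2017.
\bibitem{PHK} J.~Ponniah, Y.-C. Hu, and P.~R. Kumar, ``A system-theoretic clean slate approach to provably secure ad-hoc wireless networking,'' {\em IEEE Trans. Control Netw. Syst.}, 2016.
\bibitem{dispute} Z.~Beerliov\'a-Trub\'iniov\'a and M.~Hirt, ``Efficient multi-party computation with dispute control,'' in {\em Proc. TCC}, 2006.
\bibitem{LiangVaidya} G.~Liang and N.~H. Vaidya, ``Byzantine broadcast in point-to-point networks using local linear coding,'' in {\em Proc. ACM PODC}, 2012.
\bibitem{IPS} Y.~Ishai, M.~Prabhakaran, and A.~Sahai, ``Founding cryptography on oblivious transfer -- efficiently,'' in {\em Proc. CRYPTO}, 2008.
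\bibitem{RT} J.~Renault and T.~Tomala, ``Communication equilibrium payoffs in repeated games with imperfect monitoring,'' {\em Games Econ. Behav.}, 2004.
\bibitem{CohenCollins} H.~Cohen and H.~S. Collins, ``Affine semigroups,'' {\em Trans. Amer. Math. Soc.}, 1959.
\bibitem{Ahlswede} R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 1978.
\bibitem{CoverLeung} T.~M. Cover and C.~S.~K. Leung, ``An achievable rate region for the multiple-access channel with feedback,'' {\em IEEE Trans. Inf. Theory}, 1981.
\bibitem{HughesNarayan} B.~Hughes and P.~Narayan, ``Gaussian arbitrarily varying channels,'' {\em IEEE Trans. Inf. Theory}, 1987.
\end{thebibliography}
\end{document}
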